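\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\fin}{\hfill$\Box$}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\noindent G\'eom\'etrie alg\'ebrique/{\sl Algebraic Geometry}

\bigskip
\begin{center}
{\Large\bf Rationalit\'e et topologie\\[2mm] des espaces projectifs \'eclat\'es}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\footnotesize{\sl R\'esum\'e --} En toute dimension impaire, une
vari\'et\'e k\"ahl\'erienne compacte hom\'eomorphe \`a un espace projectif
\'eclat\'e en des points est rationnelle. En dimension quelconque, et aussi pour
les quadriques \'eclat\'ees, cette conclusion vaut d\`es que le fibr\'e canonique
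n'est pas pseudo-effectif.\par}

\begin{center}
{\bf Rationality and the Topology of Blown-up Projective Spaces}
\end{center}

\noindent{\footnotesize{\sl Abstract --} In every odd dimension, a compact
K\"ahler manifold homeomorphic to a projective space blown up at points is
rational. In arbitrary dimension, and also for blown-up quadrics, this conclusion
holds as soon as the canonical bundle is not pseudo-effective.\par}

\bigskip
\noindent{\sl Abridged Version} -- The main result of this note is:

\begin{thm}\label{odd}
Let $n\ge3$ be odd. A compact K\"ahler manifold homeomorphic to the blow-up of
$\PP^n$ at any finite number of points is rational. It is obtained by successive
blow-ups of points from $\PP^n$ or from a $\PP^1$-bundle over $\PP^{n-1}$.
\end{thm}

Up to diffeomorphism, the rational surfaces are the blow-ups of $\PP^2$ and the
quadric. Friedman and Qin [8], and by a different method Okonek and Teleman [17],
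showed that all complex structures on these $4$-manifolds are rational.
Theorem~\ref{odd} extends their result for blow-ups to all odd dimensions. It only
asks for a homeomorphism, which for $n=2$ is not enough, as the Barlow surface $B$
shows [3]. Some restriction on the rational manifold is unavoidable when $n\ge3$:
by the $h$-cobordism theorem, the irrational manifold $B\times\PP^{n-2}$ is
diffeomorphic to a rational one (compare [18]).

When no point is blown up, the problem was solved for $\PP^n$ by
Hirzebruch--Kodaira [11] and Yau [23], and for quadrics of odd dimension by
Brieskorn [5]. Our use of the Riemann--Roch formula comes from [11]. For
threefolds, Mori theory was applied to such questions by Campana--Peternell [6]
and by Schreieder--Tasin [21], whose study of spin threefolds includes the
blow-ups of $\PP^3$. The relations between the form $D\mapsto D^n$ and birational
geometry are discussed in [4].

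The method also gives information in even dimensions, and for the smooth quadric
$Q_n$.

\begin{thm}\label{all}
Let $n\ge3$, and let $X$ be a compact K\"ahler manifold homeomorphic to the
blow-up of $\PP^n$ or of $Q_n$ at finitely many points. Then $X$ is projective.
If $n=3$, or if $K_X$ is not pseudo-effective, then $X$ is rational.
\end{thm}

It follows that, in every dimension, a K\"ahler manifold symplectically
deformation equivalent to one of these blow-ups is rational
(Corollary~\ref{symp}). We have not been able to remove the hypothesis on $K_X$
for even $n\ge4$, nor for blown-up quadrics of odd dimension $n\ge5$. For blow-ups
of $\PP^n$ with $n$ even, we show that the minimal model of an exception would
belong to a finite list of numerical types, independent of the number of points.

{\bf Outline of the proof:} The form $D^n$ and the Hilbert polynomial of $X$ are
sums of polynomials in one variable each. We show that this property excludes
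flips and persists throughout the minimal model program, although singular points
may appear on the way. If the program ends with a Mori fibre space, this space is
rational. In the situation of Theorem~\ref{odd}, a nef canonical class would give
$\chi(\OO_X)\le0$, whereas the cohomology ring forces $\chi(\OO_X)=1$.

\noindent\hbox to 5cm{\hrulefill}

\medskip
Fix $n\ge3$. We use the cone and contraction theorems, and the relative
Kawamata--Viehweg vanishing theorem in the following form: if $V$ is terminal,
$f:V\to W$ is projective and $D$ is a $\Q$-Cartier Weil divisor with $D-K_V$
$f$-nef and $f$-big, then $R^qf_*\OO(D)=0$ for $q>0$. See [12], and [15] for the
analytic case. We write $\equiv$ for numerical equivalence. Put
$$
P(a)=\frac1{2^n\,n!}\prod_{\nu=1}^n(a+n+1-2\nu),\qquad Q(a)=P(a+1)+P(a-1).
$$
Each index $j$ below will have a {\sl type} $Z_j$, which determines a polynomial
$P_j$ and three integers:
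$$
\begin{array}{c|cccc}
Z_j&P_j&d_j&r_j&p_j\\ \hline
\PP^n&P&1&n+1&n+1\\
Q_n&Q&2&n&n-2
\end{array}
$$
Then $P_j(2m+r_j)=\chi(Z_j,\OO(m))$ and $P_j(-a)=(-1)^nP_j(a)$. On the integers
$a\ge0$ having the parity of $r_j$, the polynomial $P_j$ vanishes for $a<r_j$,
takes the values $1$ and $n+d_j$ at $r_j$ and $r_j+2$, and increases afterwards.
Moreover $P_j(2s)=d_j\big(\frac{s^n}{n!}-\frac{p_j}{24}\frac{s^{n-2}}{(n-2)!}
+\cdots\big)$, so that
\begin{equation}\label{diff}
P_j(2s+e)-P_j(2s-e)=d_j\,e\left(\frac{s^{n-1}}{(n-1)!}
+\frac{e^2-p_j}{24}\,\frac{s^{n-3}}{(n-3)!}+\cdots\right).
\end{equation}

Let $V$ be a $\Q$-factorial terminal projective $n$-fold with finitely many
singular points, birational to a simply connected projective manifold. We call $V$
{\sl diagonal} if its group of Cartier divisors modul $\equiv$ has a basis
$h_0,\dots,h_k$, each index having a type and at most one having type $Q_n$, such
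that:
\begin{itemize}
\item[(a)] $h_i\cdot h_j\cdot S=0$ for $i\ne j$ and every surface $S\subset V$;
\item[(b)] all coordinates of an ample class are positive;
\item[(c)] $K_V\equiv\sum a_jh_j$, where $a_j$ is an integer with the parity of
$r_j$;
\item[(d)] $\chi(\OO_V)=1$, and
$\chi\big(V,\sum m_jh_j\big)=P_0(2m_0-a_0)-\sum_{i\ge1}P_i(2m_i-a_i)$.
\end{itemize}
The leading term in (d) gives
\begin{equation}\label{vol}
\Big(\sum m_jh_j\Big)^n=d_0m_0^n-\sum_{i\ge1}d_im_i^n .
\end{equation}

Flips will be excluded by the following lemma. It is a variant of a theorem of
Cutkosky on Gorenstein threefolds [7], and the proof uses the slicing method of
Andreatta and Wi\'sniewski [1].

\begin{lem}\label{curves}
Let $V$ be a $\Q$-factorial terminal projective $n$-fold with finitely many
singular points, such that $K_V$ has integral degree on every curve. Let
$f:V\to W$ be the contraction of a $K_V$-negative extremal ray. Assume that $f$ is
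birational with fibres of dimension $\le1$. Then the exceptional locus is a prime
Cartier divisor $E$, the variety $W$ is smooth along $f(E)$, $K_V=f^*K_W+E$, and
$E\cdot C=-1$ for every irreducible contracted curve $C$.
\end{lem}

{\bf Proof:} Let $F$ be a one-dimensional fibre, with its reduced structure. We
work over a small Stein neighbourhood of $w=f(F)$. On each component $C$ of $F$
choose $-K_V\cdot C$ general points, and through each of them a smooth
hypersurface germ transverse to $F$. The disjoint union $D$ of these germs is a
Cartier divisor, and $K_V+D$ is numerically $f$-trivial. Hence
$R^1f_*\OO(-D)=0$, and the local ring $\OO_{W,w}$ surjects onto the product of
the local rings of the germs. So there is only one germ. Thus $F$ is irreducible,
$K_V\cdot F=-1$, and the maximal ideal $\mathfrak m_w$ contains a coordinate
system of $D$.

Take $n-2$ general elements of $\mathfrak m_w$, and let $T\subset W$ and
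$S\subset V$ be their zero schemes. The image of the exceptional locus has
dimension $\le n-2$. So, by Bertini's theorem, $S\setminus F\simeq
T\setminus\{w\}$ is a smooth surface. By the previous paragraph $S$ is also smooth
at the point $D\cap F$. Now $V$ and $W$ have rational singularities, hence are
Cohen--Macaulay. Therefore $S$ and $T$ are Cohen--Macaulay surfaces with isolated
singularities, and so they are normal. By adjunction $K_S\cdot F=-1$.

Let $\sigma:\tilde S\to S$ be the minimal resolution, and write
$K_{\tilde S}=\sigma^*K_S-\Delta$. The divisor $\Delta$ is effective, and over
each singular point it either vanishes or has full support. The strict transform
$\tilde F$ satisfies $\tilde F^2<0$ and
$K_{\tilde S}\cdot\tilde F=-1-\Delta\cdot\tilde F$. It is therefore a
$(-1)$-curve, and $\Delta\cdot\tilde F=0$. All singular points of $S$ lie on $F$,
so $\Delta=0$. Hence $S$ has Du Val singularities, and $V$ is Gorenstein along
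$F$. Furthermore, $K_{\tilde S}$ has degree $\le0$ on all exceptional curves of
$\tilde S\to T$, and degree $-1$ on one of them. Their union is connected and
negative definite, so all of them have positive discrepancy over $T$. The
exceptional curves of a minimal resolution have discrepancy $\le0$, so $T$ is
smooth. It follows that $W$ is smooth at $w$.

Consequently $f$ is not small. It contracts a prime divisor $E$, and
$K_V=f^*K_W+cE$ with $c\in\Z$. A general fibre $F$ avoids the singular points of
$V$. For such a fibre, restricting to $S$ and using that $\tilde F$ is the only
curve on which $K_{\tilde S}$ is negative, we get $c\,(E\cdot F)=K_V\cdot F=-1$
with $E\cdot F\in\Z$. Since $c>0$, we have $c=1$. Thus $E=K_V-f^*K_W$ is Cartier,
and has degree $-1$ on every contracted curve. \fin

\begin{thm}\label{step}
Let $V$ be diagonal, and let $f:V\to W$ be the contraction of a $K_V$-negative
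extremal ray. One of the following holds.
\begin{enumerate}
\item $V\simeq\PP^n$, or the index $0$ has type $Q_n$ and $V$ is a quadric.
\item $W\simeq\PP^{n-1}$, and $V$ is the projectivization of a vector bundle of
rank $2$ on $W$.
\item $f$ contracts a prime divisor $E$ to a point. For some $i\ge1$, the class of
$E$ is a negative multiple of $h_i$, and $1\le-a_i\le n-1$. The variety $W$ is
diagonal with basis $(h_j)_{j\ne i}$ and the same types.
\item The index $0$ has type $Q_n$, $f$ is divisorial, and $W$ is diagonal.
\end{enumerate}
\end{thm}

{\bf Proof:} Suppose first that $k=0$. Then $a_0<0$ and $P_0(-a_0)=1$, so
$a_0=-r_0$. By vanishing, $h_0$ has $P_0(r_0+2)=n+d_0$ independent sections, while
$h_0^n=d_0$. Thus $(V,h_0)$ has $\Delta$-genus zero. By [9] it is $\PP^n$ if
$d_0=1$, and a quadric if $d_0=2$. This is case 1.

Now let $k\ge1$. Denote by $\Lambda\subset\bigoplus\R h_j$ the hyperplane
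orthogonal to the ray. Its integral points are the pull-backs of the Cartier
classes of $W$, and the pull-backs of ample classes form an open subset of it. We
distinguish three situations.

\medskip\noindent
A) {\sl $\Lambda$ is a coordinate hyperplane $\{m_i=0\}$.} A nef class has
non-negative coordinates and non-negative $n$-th power. So (\ref{vol}) shows that
$i\ge1$. It also shows that the $n$-th power does not vanish identically on
$\Lambda$, so $f$ is birational. By (b), $h_i$ is positive on the ray, and hence
$a_i<0$.

Let $A\subset V$ be the inverse image of a general hyperplane section of $W$. It
is smooth, connected and of dimension $\ge2$. If $H$ is ample, (a) gives
$$h_i\cdot H^{n-2}\cdot A=h_i^2\cdot H^{n-3}\cdot A=0 .$$
By the Hodge index theorem $h_i|_A\equiv0$. So $A$ contains no contracted curve.
This means that the exceptional locus has finite image, and that $A\simeq f(A)$.
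From $H^1(\OO_V)=H^2(\OO_V(-A))=0$ we get $H^1(\OO_A)=0$, so $h_i|_A$ is a torsion
line bundle. For a normal projective variety of dimension $\ge3$, the restriction
of Weil divisor classes to a general hyperplane section is injective [19]. Hence
$f_*h_i$ is torsion, and a multiple of $h_i$ is linearly equivalent to an
exceptional divisor. Therefore $f$ contracts a prime divisor $E$ to a point, and
$E$ is a negative multiple of $h_i$.

For integers $t\ge a_i$, both $th_i-K_V$ and $th_i-E-K_V$ are $f$-nef. By
vanishing, $H^q(E,th_i)=0$ for $q>0$. Since $h_i|_E$ is ample, $H^0(E,th_i)=0$ for
$t<0$. The polynomial $\chi(E,th_i)$ has degree $n-1$ and vanishes at
$t=-1,\dots,a_i$. Thus $-a_i\le n-1<r_i$, and so
$$P_i(-a_i)=0.$$
We have $f^*K_W\equiv\sum_{j\ne i}a_jh_j$, and $\chi(W,M)=\chi(V,f^*M)$ for every
line bundle $M$. Hence (c) and (d) hold on $W$. Properties (a) and (b) descend
from $V$, and $W$ is $\Q$-factorial and terminal with finitely many singular
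points. This is case 3.

\medskip
From now on $\Lambda$ is not a coordinate hyperplane. Then {\sl all fibres of $f$
have dimension $\le1$}. Indeed, suppose that a surface $S$ is contracted to a
point. Given $j$, choose $L\in\Lambda$ with coordinate $m_j\ne0$. By (a),
$0=L\cdot h_j\cdot S=m_j\,h_j^2\cdot S$. So $h_j^2\cdot S=0$ for all $j$, and $S$
has degree zero with respect to every ample class, which is absurd.

We also note that a form $\sum c_jm_j^N$ with $N\ge2$ and at least three non-zero
coefficients is irreducible. So if such a form is non-zero and vanishes on
$\Lambda$, it has exactly two non-zero coefficients, and the equation of $\Lambda$
involves only the two corresponding variables.

\medskip\noindent
B) {\sl $f$ is not birational.} The form (\ref{vol}) vanishes on $\Lambda$, so
$k=1$. As $2$ is not the $n$-th power of a rational number, $d_0=d_1=1$. Hence
$h_0+h_1\equiv f^*M$ with $M$ ample. Let $C\simeq\PP^1$ be a general fibre. From
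$$1=h_0\cdot(h_0+h_1)^{n-1}=(h_0\cdot C)\,M^{n-1}$$
we get $h_0\cdot C=M^{n-1}=1$. An equidimensional projective morphism of normal
varieties, with a relatively ample line bundle for which the general fibre is
$(\PP^1,\OO(1))$, is the projectivization of a vector bundle [2, Prop.~4.10]. This
applies to $f$. As $V$ has only finitely many singular points, $V$ and $W$ are
smooth. They are then simply connected, and $W$ has Picard number one.

We have $a_0-a_1=K_V\cdot C=-2$. Write $-a_0=2s+n+1$ with $s\in\Z$. Then (d) gives
$$\chi(W,tM)=\binom{t+s+n}{n}-\binom{t+s+n-1}{n}=\binom{t+s+n-1}{n-1}.$$
The coefficient of $t^{n-2}$ shows that $K_W\equiv-(2s+n)M$. Since
$\chi(\OO_W)=1$, either $s=0$, or $n$ is odd and $s=-n$.

If $s=-n$, then $K_W\equiv nM$ and $\chi(W,tM)=\chi(\PP^{n-1},\OO(-t))$. The
coefficient of $t^{n-3}$ gives $c_2(W)\cdot M^{n-3}=n(n-1)/2$, that is,
$$2n\,c_2(W)\cdot K_W^{n-3}=(n-1)K_W^{n-1}.$$
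By [23] the universal cover of $W$ is a ball, a contradiction. So $s=0$. Then $M$
has $n$ independent sections by Kodaira vanishing, and $W\simeq\PP^{n-1}$ by [9].
This is case 2.

\medskip\noindent
C) {\sl $f$ is birational.} Lemma~\ref{curves} applies by (c). Let
$E\equiv\sum e_jh_j$ be the exceptional divisor; the $e_j$ are integers. The form
$L\mapsto E\cdot L^{n-1}$ vanishes on $\Lambda$. Hence exactly two coefficients
$e_j,e_i$, with $j<i$, are non-zero. The integral points of $\Lambda$ are
generated by the remaining basis vectors and a class $L=l_jh_j+l_ih_i$ with
$l_j,l_i$ coprime. By (b) we may take $l_j,l_i>0$. Since $E$ has degree $-1$ on a
contracted curve,
\begin{equation}\label{det}
|e_jl_i-e_il_j|=1 .
\end{equation}
If $j\ge1$, the relation $E\cdot L^{n-1}=0$ forces $e_je_i<0$, contradicting
(\ref{det}). So $j=0$.

As $E-K_V$ is $f$-trivial, $Rf_*\OO(E)=\OO_W$. Therefore $\chi(tL+E)=\chi(tL)$ for
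all $t$, which by (d) reads
$$P_0(2tl_0+2e_0-a_0)-P_0(2tl_0-a_0)=P_i(2tl_i+2e_i-a_i)-P_i(2tl_i-a_i).$$
Comparing the three leading coefficients by means of (\ref{diff}), we obtain
\begin{equation}\label{three}
d_0e_0l_0^{n-1}=d_ie_il_i^{n-1},\qquad
\frac{e_0-a_0}{l_0}=\frac{e_i-a_i}{l_i},\qquad
\frac{e_0^2-p_0}{l_0^2}=\frac{e_i^2-p_i}{l_i^2}.
\end{equation}
By (\ref{det}), $e_0$ and $e_i$ are coprime. If $d_0=d_i=1$, the first equation
gives $(e_0,e_i)=\pm(l_i^{n-1},l_0^{n-1})$. Then $|l_i^n-l_0^n|=1$, which is
impossible.

So one of the two indices has type $Q_n$. Write $(u,e)$ for its values of $l$ and
$e$, and $(v,e')$ for those of the other index. The first equation in
(\ref{three}) and equation (\ref{det}) give
$$(e,e')=\pm\frac1g\,(v^{n-1},\,2u^{n-1}),\qquad|v^n-2u^n|=g,$$
where $g=\gcd(v^{n-1},2u^{n-1})\in\{1,2\}$. The third equation becomes
$(ev)^2-(e'u)^2=(n-2)v^2-(n+1)u^2$. Since $|ev-e'u|=1$, this yields
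\begin{equation}\label{dio}
\frac{v^n+2u^n}{g}=\big|(n+1)u^2-(n-2)v^2\big|.
\end{equation}
Suppose $u\ge2$. Then $u^n\le v^n\le\frac94u^n$, so
$u^2\le v^2\le(1+\frac5{2n})u^2$. The right side of (\ref{dio}) is therefore at
most $3u^2$, while the left side is at least $2u^n-1>3u^2$. Hence $u=1$, and then
$v=1$.

Thus $L=h_0+h_i$. The pull-back of an ample class of $W$ has positive $n$-th
power, so $d_0>d_i$, and it is the index $0$ that has type $Q_n$. We get
$e_0=\pm1$, $e_i=2e_0$, and $a_i=a_0+e_0$ by (\ref{three}). The coefficient of $L$
in $f^*K_W=K_V-E$ is $a'=a_0-e_0$, which has the parity of $n+1$. By the
definition of $Q$,
$$Q(2t-a_0)-P(2t-a_i)=P(2t-a').$$
So $W$ satisfies (a)--(d) for the basis consisting of $L$, with index $0$ and type
$\PP^n$, and of the $h_j$ with $j\ne0,i$. It has finitely many singular points by
Lemma~\ref{curves}. This is case 4. \fin

\medskip
We can now prove Theorems~\ref{odd} and~\ref{all}. Let $X$ be as in
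Theorem~\ref{all}. There are three steps.

\medskip\noindent
i) {\sl $X$ is projective and diagonal.} The manifold $X$ is simply connected. It
is homeomorphic to a connected sum of suitably oriented manifolds
$Z_0,\dots,Z_k$, each equal to $\PP^n$ or $Q_n$, at most one being a quadric.
Their hyperplane classes give a basis $x_0,\dots,x_k$ of $H^2(X,\Z)$, with
$x_ix_j=0$ for $i\ne j$ and $x_j^n=\varepsilon_jd_j$, where $\varepsilon_j=\pm1$.

The form $\sum\varepsilon_jd_jm_j^n$ has a finite group of linear automorphisms.
Indeed its Hessian is a non-zero multiple of $\prod m_j^{n-2}$, so an automorphism
permutes the coordinate hyperplanes. The circle acts on $H^{p,q}(X)$ by $z^{p-q}$,
preserving the ring structure and the fundamental class. It therefore acts
trivially on $H^2$, and on the subring of $H^*(X,\R)$ generated by $H^2$. This
subring has codimension $\le1$, so the whole action is trivial. Thus $h^{p,q}(X)=0$
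for $p\ne q$. In particular $X$ is projective, ${\rm Pic}(X)=H^2(X,\Z)$ and
$\chi(\OO_X)=1$.

If $\omega=\sum l_jx_j$ is a K\"ahler class, the form $\alpha\beta\,\omega^{n-2}$
on $H^2(X,\R)$ has signature $(1,k)$. Its matrix is diagonal with entries
$\varepsilon_jd_jl_j^{n-2}$. So no $l_j$ vanishes, and the sign of $l_j$ is
constant on the K\"ahler cone. Choose $h_j=\pm x_j$ so that (b) holds. Exactly one
of the numbers $h_j^n$ is then positive, and we renumber so that it is $h_0^n$.
Property (a) is clear, and (c) follows from the homotopy invariance of $w_2$.

The rational Pontryagin classes are topological invariants [16]. So in positive
degrees $\hat A(X)$ is the sum of the classes $\hat A(Z_j)$. If $H$ is the
hyperplane class of $Z_j$, then $\int_{Z_j}e^{aH/2}\hat A(Z_j)=P_j(a)$. Hence the
Riemann--Roch formula $\chi(X,D)=\int_Xe^{D-K_X/2}\hat A(X)$ gives (d).

\medskip\noindent
ii) {\sl The minimal model program.} Apply Theorem~\ref{step} repeatedly, starting
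with $X$. The Picard number drops at each step. We obtain a birational morphism
$X\to V$ onto a diagonal variety such that either $K_V$ is nef, or $V$ is as in
case 1 or 2. In the first event $K_X$ is pseudo-effective. In the second $V$ is
rational, and so is $X$.

Consider the second event when all types are $\PP^n$. Then $V$ is smooth, and all
previous steps belong to case 3. We show, starting from the last one, that they
are blow-ups of smooth points. Let $f:V'\to W$ be such a step with $W$ smooth, and
let $E\equiv-mh_i$ be its exceptional divisor. The pull-back of $E$ to $X$ differs
from its strict transform by a combination of the classes $h_j$ removed at earlier
steps. The strict transform has integral coordinates, so $m$ is a positive
integer. The discrepancy of $E$ over $W$ is thus $-a_i/m\le n-1$. The only divisor
over a smooth point with discrepancy $\le n-1$ is the exceptional divisor of the
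ordinary blow-up. Since $-E$ is $f$-ample, the valuation defined by $E$ determines
$f$. So $f$ is this blow-up, and $V'$ is smooth.

\medskip\noindent
iii) {\sl Minimal models.} Assume that $K_V\equiv\sum a_jh_j$ is nef and that $n$
is odd. The $P_j$ are then odd functions, so (d) gives
\begin{equation}\label{chi}
\chi\Big(V,\sum a_jh_j\Big)=P_0(a_0)-\sum_{i\ge1}P_i(a_i)=-\chi(\OO_V)=-1 .
\end{equation}

Suppose that all types are $\PP^n$. The $a_j$ are even and non-negative, and
$\sum_{i\ge1}a_i^n\le a_0^n$ by (\ref{vol}). By (\ref{chi}) they do not all
vanish, so $a_0>0$. The function
$$q(a)=\frac{P(a)}{a^n}=\frac1{2^n\,n!}
\prod_{\substack{0<\nu<n\\ n-\nu\ {\rm odd}}}\Big(1-\frac{\nu^2}{a^2}\Big)$$
is non-negative and non-decreasing on the positive integers having the parity of
$n+1$. Hence
$$\sum_{i\ge1}P(a_i)\le q(a_0)\sum_{i\ge1}a_i^n\le q(a_0)\,a_0^n=P(a_0).$$
This contradicts (\ref{chi}), and Theorem~\ref{odd} follows.

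Now let $n=3$, with arbitrary types, and let $D$ be the pull-back of
$\sum a_jh_j$ to $X$. Since $D\equiv K_V$ and terminal threefolds have isolated
singularities, Riemann--Roch gives $\chi(D)=\frac1{12}D\cdot c_2+1$, where $c_2$
is computed on a resolution of $V$ which is an isomorphism over the smooth locus.
By (\ref{chi}), $D\cdot c_2=-24$. But $c_2$ is non-negative on the nef classes of a
minimal threefold [14]. This contradiction completes the proof of
Theorem~\ref{all}. \fin

\medskip\noindent
{\bf Remark 1:} Projective bundles are needed in Theorem~\ref{odd}. If
$\xi\subset\PP^2$ consists of two points, the Serre construction gives a locally
free extension
$$0\to\OO(2)\to\mathcal E\to I_\xi(-1)\to0 .$$
It has $c_1=1$ and $c_2=0$, so it is smoothly isomorphic to $\OO\oplus\OO(1)$. Thus
$\PP(\mathcal E)$ is diffeomorphic to the blow-up of $\PP^3$ at one point. It is
not isomorphic to it, because $\mathcal E(-2)$ has a non-zero section.

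\medskip\noindent
{\bf Remark 2:} {\sl Let $n\ge4$ be even, and let $X$ be an irrational K\"ahler
manifold homeomorphic to a blow-up of $\PP^n$ at points. Then its minimal model
$V$ from ii) satisfies}
$$a_0=n+1,\qquad a_i\in\{1,3,\dots,n-1\}\ \ (i\ge1),\qquad
\sum_{i\ge1}a_i^n\le(n+1)^n .$$
Indeed, the $a_j$ are now odd and positive, $\sum_{i\ge1} a_i^n\le a_0^n$, and (d)
gives $P(a_0)-\sum_{i\ge1}P(a_i)=1$. So $a:=a_0\ge n+1$. If some $a_i$ were equal
to $a$, there would be no further index and the left side would vanish. Hence
$a_i\le a-2$ for all $i\ge1$. Suppose that $a\ge n+3$. We estimate $q(a-2)/q(a)$
from above by its factor with $\nu=n-1$, and find
\begin{align*}
1\ \ge\ P(a)\Big(1-\frac{q(a-2)}{q(a)}\Big)
&\ \ge\ \frac{n-1}{n}\cdot\frac{a-1}{(a-2)^2}\binom{(a+n-3)/2}{n-2}\\
&\ \ge\ \frac{3(a+1)(a-1)^2}{32(a-2)^2}.
\end{align*}
Here we used that the binomial coefficient is at least $\binom{(a+1)/2}{2}$. The
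last expression exceeds $1$ for $a\ge7$, which proves the assertion.

The list contains the case $K_X=(n+1)h_0+(n-1)h_1$, which is obtained from the
blow-up of one point by reversing the sign of the canonical class. An ambiguity of
the same kind occurs for the quadrics of even dimension in [5]. We do not know
whether any of the types in the list exists.

\medskip
In dimension $\ge4$, rationality is not in general preserved even by algebraic
deformations [10]. For toric manifolds, Tausik [22] has constructed non-zero
Gromov--Witten invariants with two point insertions, so their projective symplectic
deformations are rationally connected. For the manifolds considered here one gets
rationality. Indeed, by a theorem of Koll\'ar and Ruan [13], [20], a projective
manifold symplectically deformation equivalent to a uniruled one is uniruled, so
its canonical class is not pseudo-effective. Theorem~\ref{all} therefore gives:

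\begin{cor}\label{symp}
Let $n\ge3$. A compact K\"ahler manifold symplectically deformation equivalent to
the blow-up of $\PP^n$ or of $Q_n$ at finitely many points is rational.
\end{cor}

\parindent0cm
\bigskip
{\bf References}
\medskip\small\parskip2pt

[1] Andreatta, M., Wi\'sniewski, J.: {\it A note on nonvanishing and
applications}, Duke Math.\ J.\ 72, 1993.

[2] Araujo, C., Druel, S.: {\it On codimension 1 del Pezzo foliations on varieties
with mild singularities}, Math.\ Ann.\ 360, 2014.

[3] Barlow, R.: {\it A simply connected surface of general type with $p_g=0$},
Invent.\ Math.\ 79, 1985.

[4] Bisi, C., Cascini, P., Tasin, L.: {\it Forms and complex manifolds}, EMS
Surv.\ Math.\ Sci., 2025, DOI 10.4171/EMSS/109.

[5] Brieskorn, E.: {\it Ein Satz \"uber die komplexen Quadriken}, Math.\ Ann.\
155, 1964.

[6] Campana, F., Peternell, Th.: {\it Rigidity theorems for primitive Fano
3-folds}, Comm.\ Anal.\ Geom.\ 2, 1994.

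[7] Cutkosky, S.: {\it Elementary contractions of Gorenstein threefolds}, Math.\
Ann.\ 280, 1988.

[8] Friedman, R., Qin, Z.: {\it On complex surfaces diffeomorphic to rational
surfaces}, Invent.\ Math.\ 120, 1995.

[9] Fujita, T.: {\it On the structure of polarized varieties with $\Delta$-genera
zero}, J.\ Fac.\ Sci.\ Univ.\ Tokyo 22, 1975.

[10] Hassett, B., Pirutka, A., Tschinkel, Y.: {\it Stable rationality of quadric
surface bundles over surfaces}, Acta Math.\ 220, 2018.

[11] Hirzebruch, F., Kodaira, K.: {\it On the complex projective spaces}, J.\
Math.\ Pures Appl.\ 36, 1957.

[12] Kawamata, Y., Matsuda, K., Matsuki, K.: {\it Introduction to the minimal
model problem}, Adv.\ Stud.\ Pure Math.\ 10, 1987.

[13] Koll\'ar, J.: {\it Low degree polynomial equations: arithmetic, geometry and
topology}, European Congress of Mathematics, Vol.\ I, Progr.\ Math.\ 168, 1998.

[14] Miyaoka, Y.: {\it The Chern classes and Kodaira dimension of a minimal
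variety}, Adv.\ Stud.\ Pure Math.\ 10, 1987.

[15] Nakayama, N.: {\it The lower semi-continuity of the plurigenera of complex
varieties}, Adv.\ Stud.\ Pure Math.\ 10, 1987.

[16] Novikov, S.\ P.: {\it Topological invariance of rational Pontrjagin classes},
Dokl.\ Akad.\ Nauk SSSR 163, 1965.

[17] Okonek, Ch., Teleman, A.: {\it Les invariants de Seiberg-Witten et la
conjecture de Van de Ven}, C.\ R.\ Acad.\ Sci.\ Paris 321, 1995.

[18] R\u asdeaconu, R.: {\it The Kodaira dimension of diffeomorphic K\"ahler
3-folds}, Proc.\ Amer.\ Math.\ Soc.\ 134, 2006.

[19] Ravindra, G.\ V., Srinivas, V.: {\it The Grothendieck-Lefschetz theorem for
normal projective varieties}, J.\ Algebraic Geom.\ 15, 2006.

[20] Ruan, Y.: {\it Virtual neighborhoods and pseudo-holomorphic curves}, Turkish
J.\ Math.\ 23, 1999.

[21] Schreieder, S., Tasin, L.: {\it K\"ahler structures on spin 6-manifolds},
Math.\ Ann.\ 373, 2019.

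[22] Tausik, N.: {\it Gromov-Witten nonvanishing and symplectic deformations of
toric varieties}, Preprint, arXiv:2611.13422, 2026.

[23] Yau, S.-T.: {\it Calabi's conjecture and some new results in algebraic
geometry}, Proc.\ Nat.\ Acad.\ Sci.\ USA 74, 1977.

\end{document}
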